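\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\roman*)}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\tcrit}{t_{\mathrm{crit}}}

\begin{document}

\title{A short proof of the classification of Anosov triangle reflection groups in $\SL(3,\bR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Lee and Stecker determined which representations of a compact hyperbolic triangle reflection group in $\SL(3,\bR)$ are Anosov. They are the Hitchin representations, together with those representations in the Barbot component whose Coxeter element has distinct real eigenvalues. We give a short proof of this theorem. In the Barbot component, the Anosov property is deduced from three explicit polyhedral cones and a normal form for the group elements, without constructing a boundary map.
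\end{abstract}

\tableofcontents

\section{Introduction}

It is rarely possible to say exactly which members of a family of linear representations are discrete, or which have the stronger Anosov property. Reflection groups of hyperbolic triangles are a natural test case, because their characters in $\SL(3,\bR)$ depend on at most one parameter. Lee, Lee and Stecker \cite{LLS} settled the Anosov question for these groups. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Anosov representations}

Anosov representations were introduced by Labourie \cite{Lab} and extended to all word hyperbolic groups by Guichard and Wienhard \cite{GW}. They have discrete image, are stable under small deformations, and come with equivariant boundary maps. They can also be recognized from the growth of singular values alone \cite{KLP,BPS}, and this is the point of view we take.

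A closed surface group has two basic kinds of Anosov representations in $\SL(3,\bR)$. The first kind fills the Hitchin component \cite{Lab}. The second, studied by Barbot \cite{Bar}, arises by deforming a Fuchsian group in $\SL(2,\bR) \subset \SL(3,\bR)$, and fills only part of its component. For recent work on the extent of that part see \cite{BD,BF}, and see \cite{Sch26} for an analogous problem for the modular group.

\subsection{Results}

Let $p_1,p_2,p_3 \geq 2$ be integers with $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}<1$, and let
\[
\Gamma=\langle s_1,s_2,s_3 \mid s_1^2=s_2^2=s_3^2=(s_2s_3)^{p_1}=(s_3s_1)^{p_2}=(s_1s_2)^{p_3}=1\rangle .
\]
The \emph{Hitchin component} of the space of characters of $\Gamma$ in $\SL(3,\bR)$ contains the hyperbolic reflection group in $\SO(2,1)$. When all $p_k$ are odd there is also a \emph{Barbot component}, which contains reducible discrete and faithful representations. Both are described in Definition~\ref{def:components}.

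\begin{Thm}[Lee--Lee--Stecker]\label{thm:main}
A representation $\rho\colon\Gamma\to\SL(3,\bR)$ is Anosov exactly in the following two cases:
\begin{enumerate}
\item $\rho$ belongs to the Hitchin component;
\item all $p_k$ are odd, $\rho$ belongs to the Barbot component, and $\rho(s_1s_2s_3)$ has three distinct real eigenvalues.
\end{enumerate}
The characters in the Barbot component which are not Anosov form a compact interval.
\end{Thm}

The substantial part is to show that the representations in (ii) are Anosov. In \cite{LLS}, which contains the only earlier proof we know of, this takes four sections. Hexagons are built from a configuration of conics and shown to be nested, with a separate argument when two of the $p_k$ equal $3$. A boundary map is then extracted from the hexagons, extended to flags by duality, and shown to be transverse.

Our proof rests on the following observation. In suitable coordinates $x_1,x_2,x_3$, the reflection $-\rho(s_i)$ changes only $x_i$, say to $x_i'$. There are numbers $\mu<\nu$ for which the three cones
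\[
K_i=\{\,x_i'\leq \kappa\, x_{i-1}\leq x_i \ \text{ for } \kappa=\mu,\nu\,\},\qquad i\in\bZ/3\bZ,
\]
are mapped into one another, up to sign, by certain elements of the dihedral subgroups of $\Gamma$. This is checked on four vectors, by a computation which is the same for all odd $p_k$. Up to a bounded error, every element of $\Gamma$ is a product of these dihedral elements in the right order. After a small truncation of the cones, the required growth of singular values follows directly.

Several ideas come from earlier work. The sets $Q_k$ of dihedral elements are those of \cite[Section~5.2]{LLS}. So is the plan of nesting three convex sets with corners at fixed points of Coxeter elements, which in turn goes back to Schwartz \cite{Sch93}. Our treatment of the other components uses the same topological obstruction as \cite[Section~3]{LLS}, with a shorter argument. Detecting singular value gaps by invariant cones is the method of \cite{ABY,BG} and \cite[Section~5]{BPS}, and polyhedral cones were used for other triangle groups in \cite{FF}. Cartan matrices are due to Vinberg \cite{Vin}, and Perron--Frobenius theory is a classical tool for Coxeter elements \cite{AC,McM}. What is new here is the cones $K_i$, the proof that they are nested, and the use of a normal form in place of a boundary map.

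No result of \cite{LLS} is used. As in that paper, case (i) is quoted from the literature. Lee, Lee and Stecker also construct boundary maps at the two endpoints of the compact interval. That is not part of Theorem~\ref{thm:main}, and we do not recover it.

\subsection{Overview}

Section~\ref{sec:prelim} describes the two components, the eigenvalues of the Coxeter element and the normal form, and lists the facts about Anosov representations that we quote. Section~\ref{sec:non} rules out all other components. Section~\ref{sec:cones} constructs the cones and ends with the proof of Theorem~\ref{thm:main}.

\section{Triangle reflection groups in \texorpdfstring{$\SL(3,\bR)$}{SL(3,R)}}\label{sec:prelim}

Indices of generators are read modulo $3$. We let $\Gamma$ act on $\bH^2$, and on $S^1=\partial\bH^2$, as the reflection group of a triangle $\Delta$. We write $\ell$ for the word length in $s_1,s_2,s_3$.

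\subsection{Cartan matrices}\label{sec:cartan}

Let $\rho\colon\Gamma\to\SL(3,\bR)$ be a representation with $\rho(s_i)\neq1$ for all $i$. Then $r_i=-\rho(s_i)$ is a linear reflection:
\[
r_iv=v-\alpha_i(v)\,b_i,\qquad b_i\in\bR^3,\quad \alpha_i\in(\bR^3)^*,\quad \alpha_i(b_i)=2 .
\]
The matrix with entries $a_{ij}=\alpha_i(b_j)$ is a \emph{Cartan matrix} of $\rho$. Rescaling the pairs $(\alpha_i,b_i)$ conjugates it by a diagonal matrix. Expanding a product of the $r_i$ shows that its trace is a polynomial in the $a_{ij}$. For instance,
\begin{equation}\label{eq:traces}
\begin{aligned}
\tr\rho(s_is_j)&=a_{ij}a_{ji}-1,\\
\tr\rho(s_1s_2s_3)&=3-a_{12}a_{21}-a_{23}a_{32}-a_{31}a_{13}+a_{12}a_{23}a_{31}.
\end{aligned}
\end{equation}
Hence representations with a common Cartan matrix have the same character, that is, conjugate semisimplifications. Put $c_k=2\sin\frac{\pi}{2p_k}$.

\begin{Def}\label{def:components}
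We say that $\rho$ is in the
\begin{itemize}
\item \emph{Hitchin component} if it has a Cartan matrix such that, whenever $\{i,j,k\}=\{1,2,3\}$, we have $a_{ij}=0$ if $p_k=2$, while $a_{ij}<0$ and $a_{ij}a_{ji}=4\cos^2\frac{\pi}{p_k}$ if $p_k\geq3$;
\item \emph{Barbot component} if all $p_k$ are odd and it has a Cartan matrix with $a_{ij}<0$ and $a_{ij}a_{ji}=c_k^2$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{itemize}
\end{Def}

Every such matrix occurs: let $b_1,b_2,b_3$ be the standard basis and let $\alpha_i$ be the $i$-th row. We call this the \emph{standard model} of the matrix. The relations of $\Gamma$ hold in it. Indeed, $r_i$ and $r_j$ commute if $p_k=2$. Otherwise $r_ir_j$ fixes a vector, and by \eqref{eq:traces} its other eigenvalues are $e^{\pm2\pi\mathrm i/p_k}$ in the Hitchin case and $-e^{\pm\pi\mathrm i/p_k}$ in the Barbot case.

Whenever the three products $a_{ij}a_{ji}$ are positive, set
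\[
t=-\frac{a_{12}a_{23}a_{31}}{\sqrt{a_{12}a_{21}\,a_{23}a_{32}\,a_{31}a_{13}}}\neq0 .
\]
Normalizing $a_{12}=a_{23}=-1$, we see that $t$ and the three products determine the Cartan matrix up to diagonal conjugation. We also see that the off--diagonal entries can be made negative if and only if $t>0$. So Definition~\ref{def:components} agrees with the one in \cite[Section~2.3]{LLS}. By \eqref{eq:traces}, the characters in either component are parametrized by $t\in(0,\infty)$, except that the Hitchin component is a point if some $p_k$ equals $2$. Since $\tr\rho(s_is_j)$ takes only finitely many values, they are indeed connected components of the space of characters.

\subsection{The Coxeter element}

Suppose that all $p_k$ are odd and that $a_{ij}a_{ji}=c_k^2$ for $\{i,j,k\}=\{1,2,3\}$. Put
\[
S=c_1^2+c_2^2+c_3^2,\qquad P=c_1c_2c_3 .
\]
We have $0<c_k\leq1$, and not all $p_k$ equal $3$. Hence $0<P<1$ and $P<S<3$. By \eqref{eq:traces}, the \emph{Coxeter element} $\rho(s_1s_2s_3)$ and its inverse have traces
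\[
\tau_+=3-S-tP,\qquad \tau_-=3-S-t^{-1}P .
\]
The eigenvalues of $-\rho(s_1s_2s_3)$ are therefore the roots of
\[
f(\Lambda)=\Lambda^3+\tau_+\Lambda^2+\tau_-\Lambda+1=(\Lambda+1)^3-S\Lambda(\Lambda+1)-P\Lambda(t\Lambda+t^{-1}).
\]

\begin{Lem}\label{lem:eigen}
\leavevmode
\begin{enumerate}
\item If all roots of $f$ are real, then $t>0$.
\item Let $t\geq1$. Then $f$ has three distinct real roots if and only if $f(\Lambda)<0$ for some $\Lambda>1$. In this case the largest root $\Lambda_0$ satisfies $1<\Lambda_0<tP$.
\item There is $\tcrit>1$ such that, for $t>0$, the roots of $f$ are real and distinct if and only if $t\notin[\tcrit^{-1},\tcrit]$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The product of the roots is $-1$. If all three were negative, the inequality of arithmetic and geometric means would give $\tau_\pm\geq3$. But one of $\tau_\pm$ is at most $3-S+P<3$. So if all roots are real, two of them are positive. This is impossible for $t<0$, because then all coefficients of $f$ are positive.

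(ii) Since $f(-1)=\tau_+-\tau_-\leq0<f(0)$, there is a root in $[-1,0)$. If $f$ is negative at some $\Lambda>1$, there are also two distinct positive roots. Conversely, suppose that the roots are real and distinct. The two positive roots have product at least $1$, so $\Lambda_0>1$, and $f$ is negative just to the left of $\Lambda_0$. The bound $\Lambda_0<tP$ follows from
\[
f(\Lambda)=(\Lambda-tP)(\Lambda^2-t^{-1}P)+(3-S)(\Lambda^2+\Lambda)+(1-P^2),
\]
because $\Lambda_0^2>t^{-1}P$ and the last two terms are positive at $\Lambda_0$.

(iii) For fixed $\Lambda>1$, the value $f(\Lambda)$ decreases to $-\infty$ as $t$ increases from $1$. So by (ii), the $t\geq1$ which give distinct real roots form a half--line, open in $[1,\infty)$. It misses a neighborhood of $1$, since for $t=1$ the polynomial $f=(\Lambda+1)(\Lambda^2+(2-S-P)\Lambda+1)$ has non--real roots. Finally, replacing $t$ by $t^{-1}$ exchanges $\tau_+$ and $\tau_-$, and so inverts the roots.
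\end{proof}

\subsection{A normal form}

Assume that all $p_k$ are odd. Let $D_k=\langle s_k,s_{k+1}\rangle$, a dihedral group of order $2p_{k+2}$, and let
\[
Q_k=\bigl\{\,s_k^{\delta}(s_ks_{k+1})^j \bigm| \delta\in\{0,1\},\ 1\leq j\leq\tfrac{p_{k+2}-1}{2}\,\bigr\}.
\]
These are the alternating words of length $1,\dots,p_{k+2}-1$ which end in $s_{k+1}$. Equivalently, $Q_k$ consists of the non--trivial elements of $D_k$ which have no reduced word ending in $s_k$.

We use a standard property of Coxeter groups \cite[Proposition~2.4.4]{BB}: each coset $\gamma D_k$ has a unique shortest element $\gamma'$, and $\ell(\gamma'd)=\ell(\gamma')+\ell(d)$ for all $d\in D_k$.

\begin{Lem}\label{lem:normal}
Every $\gamma\in\Gamma$ can be written as $\gamma=q_n\cdots q_2q_1d$ with $n\geq0$, $d\in D_0$ and $q_k\in Q_k$ for all $k$.
\end{Lem}

\begin{proof}
Write $\gamma=\gamma_0d$ with $\gamma_0$ shortest in $\gamma D_0$. Suppose that $\gamma_{k-1}\neq1$ is shortest in its $D_{k-1}$--coset. Then no reduced word for it ends in $s_{k-1}$ or $s_k$, so all of them end in $s_{k+1}$. Write $\gamma_{k-1}=\gamma_kq_k$, where $\gamma_k$ is shortest in $\gamma_{k-1}D_k$. Then $q_k\neq1$, because $s_{k+1}\in D_k$. Since lengths add, no reduced word for $q_k$ ends in $s_k$. Thus $q_k\in Q_k$ and $\ell(\gamma_k)<\ell(\gamma_{k-1})$. We continue until $\gamma_n=1$.
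\end{proof}

\subsection{Anosov representations}

Let $\sigma_1\geq\sigma_2\geq\sigma_3$ denote the singular values of a matrix.

\begin{Def}\label{def:anosov}
A representation $\rho\colon\Gamma\to\SL(3,\bR)$ is \emph{Anosov} if there are $C,c>0$ such that
\[
\frac{\sigma_2(\rho(\gamma))}{\sigma_1(\rho(\gamma))}\leq Ce^{-c\,\ell(\gamma)}\qquad\text{for all }\gamma\in\Gamma .
\]
\end{Def}

Replacing $\gamma$ by $\gamma^{-1}$ gives the same bound for $\sigma_3/\sigma_2$. By \cite{KLP} or \cite[Sections~3 and~4]{BPS}, together with \cite[Theorem~1.3]{GGKW}, this definition is equivalent to the one by boundary maps used in \cite{LLS}. The condition is clearly unaffected by passing to the dual representation, or by restricting to a subgroup of finite index. We quote three standard facts.

\begin{Fact}\label{fact}
\leavevmode
\begin{enumerate}
\item If $\rho$ is Anosov, there is a continuous, injective, $\rho$--equivariant map $\xi\colon S^1\to\RP^2$. Moreover, $\rho(\gamma)$ has three distinct real eigenvalues whenever $\gamma$ has infinite order \cite{Lab,GW}.
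\item A representation is Anosov if and only if its semisimplification is \cite[Proposition~1.8]{GGKW}.
\item A representation of a closed orientable hyperbolic surface group in $\SL(3,\bR)$ is Anosov if it can be continuously deformed to a discrete and faithful representation in $\SO(2,1)$ \cite{Lab}.
\end{enumerate}
\end{Fact}

By (ii), we may replace a representation in either component by the standard model of any of its Cartan matrices.

\section{Non--Anosov components}\label{sec:non}

An injective equivariant curve meets the mirror of a reflection at most twice. This bounds how often it can wind around the fixed point of a rotation.

\begin{Prop}\label{prop:non}
Every Anosov representation $\rho\colon\Gamma\to\SL(3,\bR)$ is in the Hitchin component or in the Barbot component.
\end{Prop}

\begin{proof}
Let $\xi$ be as in Fact~\ref{fact}(i). Injectivity of $\xi$ gives
\begin{equation}\label{eq:fixed}
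\rho(\gamma)\xi(z)=\xi(z)\quad\Longrightarrow\quad\gamma z=z .
\end{equation}
In particular $\rho$ is faithful, so it has a Cartan matrix. Lift $\xi$ to a map $\tilde\xi$ from the universal cover of $S^1$ to the sphere of rays in $\bR^3$.

Fix $\{i,j,k\}=\{1,2,3\}$, write $p=p_k$, and choose an inner product on $\bR^3$ preserved by $r_i$ and $r_j$. These are then orthogonal reflections in two distinct planes, which meet in a line, the \emph{axis}. By \eqref{eq:fixed}, the curve $\xi$ avoids the axis. So $\tilde\xi$ has a continuous angular coordinate $\theta$ around it.

Identify $S^1$ with $\bR/2\pi\bZ$ by the visual angle from the vertex of $\Delta$ fixed by $s_i$ and $s_j$. We do this so that $s_iz=-z$, $s_jz=\frac{2\pi}{p}-z$, and $\Delta$ lies in the sector over $[0,\frac\pi p]$. By equivariance, the functions $\theta(z)+\theta(-z)$ and $\theta(z)+\theta(\frac{2\pi}p-z)$ are constant modulo $\pi$, hence constant. It follows that
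\[
\theta\bigl(z+\tfrac{2\pi}{p}\bigr)=\theta(z)+2\eta,\qquad\text{where }\eta=\theta\bigl(\tfrac\pi p\bigr)-\theta(0).
\]
Going once around $S^1$, we get $2p\eta=n\pi$ for an integer $n$, which is even if and only if $\xi$ is null--homotopic. The curve $\xi$ meets the projective line $\ker\alpha_i$ in at least $|n|$ points. By \eqref{eq:fixed} these come from fixed points of $s_i$, so $|n|\leq2$.

\emph{Suppose that $\xi$ is not null--homotopic.} Then $n=\pm1$, so $\rho(s_is_j)$ is a rotation by an angle congruent to $\pm\frac\pi p$ modulo $\pi$. Since its $p$-th power is the identity, the angle is $\pm(\pi-\frac\pi p)$ and $p$ is odd. By \eqref{eq:traces}, $a_{ij}a_{ji}=2-2\cos\frac\pi p=c_k^2$. This holds for all three pairs $\{i,j\}$. The element $s_1s_2s_3$ is a glide reflection of $\bH^2$, so it has infinite order and its image has real eigenvalues. Lemma~\ref{lem:eigen}(i) gives $t>0$. Hence $\rho$ is in the Barbot component.

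\emph{Suppose that $\xi$ is null--homotopic.} Then $\tilde\xi$ is defined on $S^1$, and $\tilde\xi(s_iz)=\pm r_i\tilde\xi(z)$ with a sign independent of $z$. The sign is $+$, since otherwise $\xi$ would send both fixed points of $s_i$ to $[b_i]$. So $\alpha_i\circ\tilde\xi$ changes sign under $s_i$. It vanishes at the two fixed points of $s_i$, and by \eqref{eq:fixed} nowhere else. For each of the three generators, choose the sign of the pair $(\alpha_i,b_i)$ so that $\alpha_i\circ\tilde\xi$ is positive on the arc on the side of $\Delta$.

Now $\tilde\xi$ maps $[0,\frac\pi p]$ to a path in the wedge $\{\alpha_i\geq0,\ \alpha_j\geq0\}$ which joins its two sides. So $|\eta|$ is the angle of this wedge. In particular $n\neq0$, hence $|n|=2$ and the angle is $\frac\pi p$. Since $b_i$ and $b_j$ are inward normals of the wedge,
\[
a_{ij}=\frac{2\langle b_i,b_j\rangle}{|b_i|^2}=-2\,\frac{|b_j|}{|b_i|}\cos\frac\pi p ,
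\]
and likewise for $a_{ji}$. Hence $\rho$ is in the Hitchin component.
\end{proof}

\section{Nested cones}\label{sec:cones}

Until the final proof of Theorem~\ref{thm:main}, let $\rho$ be in the Barbot component with $t>\tcrit$. We will show that $\rho$ is Anosov.

\subsection{Normalizing the Cartan matrix}

For a Cartan matrix of $\rho$ with negative off--diagonal entries, write $A_i=-a_{i,i-1}$ and $B_i=-a_{i,i+1}$. Then
\begin{equation}\label{eq:AB}
B_iA_{i+1}=c_{i+2}^2\leq1,\qquad B_1B_2B_3=tP,\qquad A_1A_2A_3=t^{-1}P .
\end{equation}
Let $\lambda_0=\Lambda_0^{1/3}>1$, where $\Lambda_0$ is the largest root of $f$.

\begin{Lem}\label{lem:normalize}
For all $\lambda\leq\lambda_0$ close to $\lambda_0$, there are such a Cartan matrix and numbers $0<\mu<\nu$, all depending continuously on $\lambda$, with the following properties:
\begin{enumerate}
\item $\mu\nu=\lambda$, and $\lambda B_i+A_i=\mu+\nu$ for all $i$;
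\item $\mu=\lambda^{-1}$ if $\lambda=\lambda_0$, and $\mu<\lambda^{-1}$ if $\lambda<\lambda_0$;
\item $B_i>\mu^{-1}$ and $A_i<\mu$ for all $i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Start with any such Cartan matrix. Consider the matrix with zero diagonal and with entries $\lambda B_i$ at $(i,i+1)$ and $A_i$ at $(i,i-1)$. By \eqref{eq:AB} its characteristic polynomial is
\[
\chi(X)=X^3-\lambda SX-P(t\lambda^3+t^{-1}).
\]
By Descartes' rule of signs, $\chi$ has exactly one positive root $\beta$. By the Perron--Frobenius theorem, $\beta$ has a positive eigenvector $(y_1,y_2,y_3)$, which can be chosen to depend continuously on $\lambda$. Replacing $a_{ij}$ by $a_{ij}y_j/y_i$, we get $\lambda B_i+A_i=\beta$ for all $i$.

Now $\chi(\lambda^{-1}+\lambda^2)=\lambda^{-3}f(\lambda^3)$. This is zero at $\lambda_0$ and negative for slightly smaller $\lambda$. So $\beta\geq\lambda^{-1}+\lambda^2$, with equality only at $\lambda_0$. Let $\mu<\nu$ be the roots of $X^2-\beta X+\lambda$. Then (i) and (ii) hold.

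By continuity it suffices to prove (iii) for $\lambda=\lambda_0$. Lemma~\ref{lem:eigen}(ii) gives $B_1B_2B_3>\lambda^3$, so $B_i>\lambda$ for some $i$. Then $A_{i+1}<\lambda^{-1}$ by \eqref{eq:AB}, and so $B_{i+1}>\lambda$ by (i). Going around the three indices proves (iii).
\end{proof}

From now on $\rho$ is the standard model of this Cartan matrix.

\subsection{Definition of the cones}

Let $x_1,x_2,x_3$ be the standard coordinates. The reflection $r_i$ leaves $x_{i\pm1}$ unchanged and replaces $x_i$ by
\[
x_i'=B_ix_{i+1}+A_ix_{i-1}-x_i .
\]
Note that $\alpha_i=x_i-x_i'$. We define
\[
K_i=\{\,x_i'\leq\kappa\,x_{i-1}\leq x_i\ \text{ for }\kappa=\mu,\nu\,\}.
\]
In the linear coordinates $(x_i,x_i',x_{i-1})$, this is the cone over a quadrilateral, with extreme rays spanned by
\[
(\nu,\mu,1),\qquad(-\mu,-\nu,-1),\qquad(0,-1,0),\qquad(1,0,0).
\]
To see this, treat the cases $x_{i-1}\geq0$ and $x_{i-1}\leq0$ separately. The form $\alpha_i$ is positive on $K_i\setminus\{0\}$. The map $\rho(s_i)$ sends $(x_i,x_i',x_{i-1})$ to $(-x_i',-x_i,-x_{i-1})$, so it preserves both $K_i$ and $\alpha_i$.

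By Lemma~\ref{lem:normalize}(i), the four extreme rays of $K_3$ are spanned by the following vectors, written in the coordinates $(x_1,x_2,x_3)$:
\[
u=(\mu,\nu^{-1},1),\qquad u'=-(\nu,\mu^{-1},1),\qquad w=(-1,0,0),\qquad w'=(B_3^{-1},0,1).
\]
For $\lambda=\lambda_0$, the vector $u$ is an eigenvector of $r_3r_1r_2$ with eigenvalue $\Lambda_0$. This is what motivates the definition.

\subsection{The cone inclusions}

We show that the elements of $\rho(Q_1)$ map $K_3$ into $\pm K_1$. Everything below remains true after a cyclic permutation of the indices. Put
\[
m=\tfrac{p_3-1}{2},\qquad\omega=\tfrac{\pi}{p_3},\qquad g=\rho(s_1s_2)=r_1r_2,\qquad T_j=(-1)^{j-1}g^j .
\]
For $j\in\bZ$ and $\kappa\in\{\mu,\nu\}$, define the linear forms
\[
h_j=x_1\circ g^j,\qquad L_{j,\kappa}=(-1)^{j-1}(h_j-\kappa x_3).
\]
We have $x_3\circ g=x_3$, and $x_1'\circ g^j=x_1\circ r_2g^{j-1}=h_{j-1}$. So the four forms which define $K_1$ pull back to
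\begin{equation}\label{eq:pullback}
(x_1-\kappa x_3)\circ T_j=L_{j,\kappa},\qquad(\kappa x_3-x_1')\circ T_j=L_{j-1,\kappa}.
\end{equation}
The first three of the $h_j$ that we need are
\[
h_{-1}=x_1',\qquad h_0=x_1,\qquad h_1=B_1x_2'+A_1x_3-x_1 .
\]
The next lemma reduces everything to them.

\begin{Lem}\label{lem:monotone}
If $h_{-1}(v)<h_0(v)<h_1(v)$, then $L_{j,\kappa}(v)>L_{j-2,\kappa}(v)$ for $2\leq j\leq m+1$.
\end{Lem}

\begin{proof}
Evaluate all forms at $v$ and put $\delta_j=(-1)^{j-1}(h_j-h_{j-1})$, so that $L_{j,\kappa}-L_{j-2,\kappa}=\delta_j-\delta_{j-1}$. Since $g$ has eigenvalues $1$ and $-e^{\pm\mathrm i\omega}$, the sequence $\delta_j$ is a linear combination of $\cos j\omega$ and $\sin j\omega$. Comparing the values at $j=0,1$ gives
\[
\delta_j\sin\omega=(h_1-h_0)\sin j\omega+(h_0-h_{-1})\sin(j-1)\omega .
\]
The claim follows from $0<\sin\omega<\dots<\sin m\omega=\sin(m+1)\omega$.
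\end{proof}

\begin{Prop}\label{prop:inclusion}
Let $\lambda<\lambda_0$ be close enough to $\lambda_0$. Then the forms $L_{j,\kappa}$ with $0\leq j\leq m$ are positive at $u,u',w,w'$, with the exceptions
\[
L_{0,\mu}(u)=0,\qquad L_{0,\nu}(u')=0,\qquad L_{m,\mu}(w)=L_{m,\nu}(w)=0 .
\]
In particular, $T_jK_3\subset K_1$ for $1\leq j\leq m$.
\end{Prop}

\begin{proof}
\emph{The vector $w$.} It lies in the invariant plane $\{x_3=0\}$, on which $g$ has eigenvalues $-e^{\pm\mathrm i\omega}$. Since $L_{-1,\kappa}(w)=L_{0,\kappa}(w)=1$, we get
\begin{equation}\label{eq:w}
L_{j,\kappa}(w)=\frac{\cos(j+\frac12)\omega}{\cos\frac12\omega}.
\end{equation}
This lies in $(0,1]$ for $0\leq j<m$, and it is zero for $j=m$.

\emph{The vector $w'$.} Here $x_3=1$. By \eqref{eq:AB} and Lemma~\ref{lem:normalize},
\[
h_{-1}=A_1-B_3^{-1}\leq0,\qquad 0<h_0=B_3^{-1}<\mu,\qquad x_2'=B_2+A_2B_3^{-1}>\lambda ,
\]
and therefore $h_1>\lambda B_1+A_1-\mu=\nu$. So $L_{0,\kappa}$ and $L_{1,\kappa}$ are positive at $w'$, and Lemma~\ref{lem:monotone} takes care of the other $j$.

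\emph{The vectors $u$ and $u'$.} At $u$ we have $x_3=1$ and $h_0=\mu$. Lemma~\ref{lem:normalize}(i) gives
\begin{equation}\label{eq:u}
x_2'(u)=\lambda+(\nu-A_2)(\lambda^{-1}-\mu),\qquad h_1(u)=\nu+B_1(\nu-A_2)(\lambda^{-1}-\mu).
\end{equation}
First take $\lambda=\lambda_0$, so that $\mu=\lambda^{-1}$ and $\nu=\lambda^2$. Then $h_1(u)=\nu$. Using $A_1=\lambda^{-1}+\lambda^2-\lambda B_1$, we also find
\[
h_0(u)-h_{-1}(u)=2\lambda^{-1}-B_1\lambda^{-2}-A_1=(B_1-\lambda)(\lambda-\lambda^{-2})>0 .
\]
By Lemma~\ref{lem:monotone}, $L_{j,\kappa}(u)>0$ for $0\leq j\leq m+1$, except that $L_{0,\mu}(u)=L_{1,\nu}(u)=0$. Moreover, \eqref{eq:u} shows that $gu=(\nu,\lambda,1)=-u'$, so $L_{j,\kappa}(u')=L_{j+1,\kappa}(u)$. Hence $L_{j,\kappa}(u')>0$ for $0\leq j\leq m$, except that $L_{0,\nu}(u')=0$.

Now decrease $\lambda$ slightly. The strict inequalities persist. The equalities $L_{0,\mu}(u)=0$ and $L_{0,\nu}(u')=0$ hold for every $\lambda$. Finally, $L_{1,\nu}(u)=h_1(u)-\nu$ becomes positive, by \eqref{eq:u} and Lemma~\ref{lem:normalize}(ii) and (iii).

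The last assertion follows from \eqref{eq:pullback}.
\end{proof}

We fix a value of $\lambda$ for which Proposition~\ref{prop:inclusion} and its cyclic permutations hold.

\subsection{Cutting off two corners}

The inclusions do not become strict under iteration, because $T_m$ sends $w$ to the corresponding extreme ray of $K_1$. We will see that nearby rays are pushed away from this corner, so it can be cut off. Put
\[
\psi_i=2x_i-(\mu+\nu)x_{i-1},\qquad\psi_i'=\psi_i\circ\rho(s_i)=(\mu+\nu)x_{i-1}-2x_i',
\]
and for $0<\varepsilon<1$ define
\[
C_i=\{\,v\in K_i\mid\psi_i(v)\geq\varepsilon\alpha_i(v),\ \psi_i'(v)\geq\varepsilon\alpha_i(v)\,\}.
\]
This closed convex cone contains no line, has $b_i$ in its interior, and is preserved by $\rho(s_i)$. Since $\psi_3(w)=\psi_3'(w')=0$, the cone $C_3$ contains neither $w$ nor $w'$.

\begin{Lem}\label{lem:cut}
Let $\varepsilon$ be small enough. Then for $1\leq j\leq m$ and $v\in C_3\setminus\{0\}$, both $\psi_1(T_jv)$ and $\psi_1'(T_jv)$ are greater than $\varepsilon\alpha_1(T_jv)$.
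\end{Lem}

\begin{proof}
By \eqref{eq:pullback},
\[
\psi_1\circ T_j=L_{j,\mu}+L_{j,\nu},\qquad\psi_1'\circ T_j=L_{j-1,\mu}+L_{j-1,\nu}.
\]
By Proposition~\ref{prop:inclusion} these forms are positive on $K_3\setminus\{0\}$, except that $\psi_1\circ T_m$ vanishes on the ray of $w$. Consider the open cone
\[
U=\{\,v\mid\alpha_1(T_mv)<\mu\,\alpha_3(v)\,\}.
\]
It contains $w$, because \eqref{eq:pullback} and \eqref{eq:w} give $\alpha_1(T_mw)=L_{m-1,\mu}(w)\leq1$, while $\mu\alpha_3(w)=\mu B_3>1$. The set of rays in $K_3$ is compact, and so is the set of rays in $K_3\setminus U$. Hence for small $\varepsilon$ all the required inequalities hold, except possibly the one for $\psi_1(T_mv)$ with $v\in U$.

For this case we claim that
\begin{equation}\label{eq:push}
\psi_1\circ T_m\geq\mu\,\psi_3\quad\text{on }K_3 .
\end{equation}
The definition of $K_1$ implies $\psi_1\geq(\nu-\mu)|x_3|$ on $K_1$. So the left side of \eqref{eq:push} is at least $\nu-\mu$ at $u$ and at $u'$. On the other hand $\psi_3(u)=(\nu-\mu)/\nu$ and $\psi_3(u')=(\nu-\mu)/\mu$, so \eqref{eq:push} holds at $u$ and $u'$. Both sides vanish at $w$. Finally, $w'$ differs from $(\nu u+\mu u')/(\nu-\mu)$ by a multiple of $w$. This proves the claim.

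For $v\in C_3\cap U$ we conclude that
\[
\psi_1(T_mv)\geq\mu\psi_3(v)\geq\varepsilon\mu\alpha_3(v)>\varepsilon\alpha_1(T_mv).\qedhere
\]
\end{proof}

We fix a value of $\varepsilon$ for which Lemma~\ref{lem:cut} and its cyclic permutations hold.

\subsection{Iteration}

\begin{Prop}\label{prop:strict}
Let $q\in Q_k$ and $q'\in Q_{k+1}$. Then one of the two maps $\pm\rho(q'q)$ sends $C_{k-1}\setminus\{0\}$ into the interior of $C_{k+1}$.
\end{Prop}

\begin{proof}
Up to sign, the elements of $\rho(Q_1)$ are the maps $T_j$ and $\rho(s_1)T_j$ with $1\leq j\leq m$. Let $T$ be one of these and let $v\in C_3\setminus\{0\}$. By Proposition~\ref{prop:inclusion} and Lemma~\ref{lem:cut}, $Tv$ lies in $K_1$ and satisfies the two additional inequalities of $C_1$ strictly. There are two cases.
\begin{itemize}
\item The vector $v$ is not on an extreme ray of $K_3$. Each $L_{j,\kappa}$ with $0\leq j\leq m$ vanishes on at most one extreme ray, so it is positive at $v$. Hence $Tv$ is in the interior of $C_1$.
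\item The vector $v$ is a positive multiple of $u$ or $u'$. Then at most one of the four forms \eqref{eq:pullback} vanishes at $v$.
\end{itemize}
In both cases $Tv$ lies in $C_1$ and is not on an extreme ray of $K_1$. By cyclic symmetry the same holds for every $Q_k$. So after applying $\pm\rho(q)$, we are in the first case for $\pm\rho(q')$.
\end{proof}

\begin{Prop}\label{prop:anosov}
A representation in the Barbot component with $t>\tcrit$ is Anosov.
\end{Prop}

\begin{proof}
Give the set of rays in the interior of each $C_k$ its Hilbert metric. By Birkhoff's theorem \cite{Bir}, a linear map from one such cone into another, whose image has finite Hilbert diameter $D$, is $\tanh(D/4)$--Lipschitz. This applies to the finitely many maps in Proposition~\ref{prop:strict}. So there is $\zeta\in(0,1)$ with the following property. If $n\geq2$ is even, $q_k\in Q_k$ for all $k$, and $M=\rho(q_n\cdots q_1)$, then $\pm MC_0$ has Hilbert diameter $O(\zeta^n)$ in $C_n$. The Hilbert metric dominates a multiple of the angular metric, so the angular diameter of $MC_0$ is also $O(\zeta^n)$.

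Fix a basis $v_1,v_2,v_3$ of $\bR^3$ contained in $C_0$. Then
\[
\sigma_1(M)\sigma_2(M)=\|{\wedge^2}M\|=O\Bigl(\max_{a,b}|Mv_a\wedge Mv_b|\Bigr)=O\bigl(\sigma_1(M)^2\zeta^n\bigr),
\]
that is, $\sigma_2(M)/\sigma_1(M)=O(\zeta^n)$.

Now write an arbitrary $\gamma\in\Gamma$ as $q_n\cdots q_1d$, using Lemma~\ref{lem:normal}. Removing the factor $d$, and also $q_n$ if $n$ is odd, changes $\sigma_2/\sigma_1$ by a bounded factor. Hence $\sigma_2(\rho(\gamma))/\sigma_1(\rho(\gamma))=O(\zeta^n)$. Since $\ell(\gamma)\leq(n+1)\max_kp_k$, this is the estimate in Definition~\ref{def:anosov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be Anosov. By Proposition~\ref{prop:non} it is in the Hitchin or the Barbot component, and by Fact~\ref{fact}(i) the eigenvalues of $\rho(s_1s_2s_3)$ are real and distinct.

Conversely, let $\rho$ be in the Hitchin component. Its Cartan matrix can be joined to the symmetric one, with off--diagonal entries $-2\cos\frac{\pi}{p_k}$, through matrices as in Definition~\ref{def:components}. The standard models form a path of representations ending at the hyperbolic reflection group in $\SO(2,1)$. Restricting to an orientable surface subgroup of finite index, we see from Fact~\ref{fact}(ii) and (iii) that $\rho$ is Anosov.

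Finally, let $\rho$ be in the Barbot component, and suppose that $\rho(s_1s_2s_3)$ has distinct real eigenvalues. By Lemma~\ref{lem:eigen}(iii), either $t>\tcrit$ or $t<\tcrit^{-1}$. In the first case $\rho$ is Anosov by Proposition~\ref{prop:anosov}. In the second case we apply that proposition to the dual representation, which has the transposed Cartan matrix and hence the parameter $t^{-1}$. So the characters in the Barbot component which are not Anosov are exactly those with $t\in[\tcrit^{-1},\tcrit]$.
\end{proof}

\begin{thebibliography}{GGKW17}

\bibitem[A'C76]{AC}
N.~A'Campo, \emph{Sur les valeurs propres de la transformation de Coxeter}, Invent. Math. 33 (1976), 61--67.

\bibitem[ABY10]{ABY}
A.~Avila, J.~Bochi and J.-C.~Yoccoz, \emph{Uniformly hyperbolic finite-valued $\SL(2,\bR)$-cocycles}, Comment. Math. Helv. 85 (2010), 813--884.

\bibitem[Bar10]{Bar}
T.~Barbot, \emph{Three-dimensional Anosov flag manifolds}, Geom. Topol. 14 (2010), 153--191.

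\bibitem[Bir57]{Bir}
G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BF26]{BF}
M.~Bobb and J.~Farre, \emph{Boundary of Anosov coaffine representations}, arXiv:2610.14897.

\bibitem[BG09]{BG}
J.~Bochi and N.~Gourmelon, \emph{Some characterizations of domination}, Math. Z. 263 (2009), 221--231.

\bibitem[BPS19]{BPS}
J.~Bochi, R.~Potrie and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019), 3343--3414.

\bibitem[BD25]{BD}
S.~Bronstein and C.~Davalo, \emph{Anosov deformations of Barbot representations}, arXiv:2502.09107.

\bibitem[FF21]{FF}
S.~Filip and C.~Fougeron, \emph{A cyclotomic family of thin hypergeometric monodromy groups in $\mathrm{Sp}_4(\bR)$}, arXiv:2106.09181.

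\bibitem[GGKW17]{GGKW}
F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

\bibitem[GW12]{GW}
O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012), 357--438.

\bibitem[KLP18]{KLP}
M.~Kapovich, B.~Leeb and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings}, Geom. Topol. 22 (2018), 3827--3923.

\bibitem[Lab06]{Lab}
F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006), 51--114.

\bibitem[LLS21]{LLS}
G.-S.~Lee, J.~Lee and F.~Stecker, \emph{Anosov triangle reflection groups in $\SL(3,\bR)$}, arXiv:2106.11349.

\bibitem[McM02]{McM}
C.~T.~McMullen, \emph{Coxeter groups, Salem numbers and the Hilbert metric}, Publ. Math. Inst. Hautes \'Etudes Sci. 95 (2002), 151--183.

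\bibitem[Sch93]{Sch93}
R.~E.~Schwartz, \emph{Pappus's theorem and the modular group}, Publ. Math. Inst. Hautes \'Etudes Sci. 78 (1993), 187--206.

\bibitem[Sch26]{Sch26}
R.~E.~Schwartz, \emph{On Pappus and Anosov representations of the modular group}, arXiv:2605.15317.

\bibitem[Vin71]{Vin}
\`E.~B.~Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.

\end{thebibliography}

\end{document}
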